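\documentclass[reprint,twocolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\begin{document}

\title{Worst-Case Nuclear Structure Errors on the Weak Mixing Angle and the Weak Radius\\ from Parity-Violating Electron Scattering on $^{12}\mathrm{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the effect of the unknown neutron distribution of $^{12}$C on the weak charge measurement planned at MESA, without using an ensemble of nuclear models. For every many-body state with $N=Z$, the difference between the neutron and proton densities is limited by the isospin impurity through an inequality whose constant is optimal. The bound favors replacing the proposed 3\% measurement at $145^\circ$ by a ratio of the asymmetries at $50^\circ$ and $20^\circ$. For the same integrated luminosity and an impurity of at most 0.1\%, the projected nuclear structure error on the weak charge is at most 0.12\% for arbitrary wave functions and 0.07\% for mean-field states. The current model-based estimate is 0.18\%. The weak radius follows to 0.28\% for all mean-field states and to 0.19\% for a fixed shape of the skin. Over the same sets of states, the worst-case errors of the backward setting are three to five times larger.
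\end{abstract}

\maketitle

\section{Introduction}

Measurements of the weak mixing angle $\theta_W$ at small momentum transfer test the standard model (SM) and are sensitive to light new mediators. Parity-violating electron scattering (PVES) on $^{12}$C is well suited to this purpose, because the weak charge $Q_W$ of this nucleus is proportional to $\sin^2\theta_W$ at tree level. A 0.3\% measurement is foreseen at MESA~\cite{P2,ErlerKumar}. At this precision the small difference between the neutron and proton densities matters~\cite{DDS}.

So far this difference has been controlled by comparing nuclear models. Moreno and Donnelly~\cite{MD} found a spread below 0.1\% among mean-field calculations. They also suggested measuring the effect at a larger momentum transfer and extrapolating it as $Q^2$. Koshchii \textit{et al.}~\cite{Koshchii} combined a 0.3\% measurement at $29^\circ$ with a 3\% measurement at $145^\circ$, both at 155~MeV. With five models they projected 0.32\% for $\sin^2\theta_W$ and 0.19\% for the weak skin in units of the charge radius. Cadeddu \textit{et al.}~\cite{Cadeddu} used a much larger set of energy density functionals. They assigned a nuclear uncertainty of 0.18\% to the forward asymmetry and projected 0.34\% for the weak radius. None of these analyses limits the error for densities outside the chosen sample, which is a concern in a light, strongly correlated nucleus.

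The density difference is known to be correlated with the isospin impurity of the ground state~\cite{Satula,Sagawa22}. Closest to our approach, Stringari~\cite{Stringari} used the uncertainty relation to bound the impurity from below by the difference of the neutron and proton radii. That bound involves a charge-exchange monopole strength, which must be supplied separately.

Here we prove an inequality that constrains the entire radial profile and contains no unknown strength. We combine it with the standard method of minimax linear estimation~\cite{BG,Donoho} to obtain errors that hold for every allowed profile, and we use these errors to choose the scattering angles. The inequalities are exact. The numerical projections come from closed formulas with plane-wave kernels, and their limitations are discussed in Sec.~\ref{sec:limits}.

\section{Parity violating electron scattering}

Let $\rho_p$ and $\rho_n$ be the spherical point-nucleon densities, normalized to one, with form factors $F_p$ and $F_n$. We use the one-body currents of Ref.~\cite{Cadeddu} and omit the spin-orbit term, which was shown there to be negligible. For $N=Z$,
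\begin{align}
F_{\rm ch}&=G_E^pF_p+G_E^nF_n,\nonumber\\
(g_V^p+g_V^n)F_{\rm wk}&=(g_V^pG_E^p+g_V^nG_E^n)F_p\nonumber\\
&\quad+(g_V^nG_E^p+g_V^pG_E^n)F_n ,
\end{align}
where $g_V^p=0.0709$ and $g_V^n=-0.9901$. Subtraction gives
\begin{equation}
F_{\rm wk}-F_{\rm ch}=\xi\,G_V\,(F_n-F_p),
\label{eq:diff}
\end{equation}
with $G_V=G_E^p-G_E^n$ and $\xi=g_V^n/(g_V^p+g_V^n)=1.0771$. Since $F_{\rm ch}$ is measured, the only unknown is the function
\begin{equation}
u(r)=\frac{\rho_n-\rho_p}{\rho},\qquad \rho=\frac{\rho_n+\rho_p}{2}.
\end{equation}
For real radial functions we write $(f,h)=\int\rho fh\,d^3r$ and $\|f\|^2=(f,f)$. Because $(u,1)=0$, the mean may be subtracted from any function that is paired with $u$, and we always do so.

The two electron helicities move in the Coulomb potential plus or minus a weak potential proportional to $G_FQ_W\rho_{\rm wk}$~\cite{Horowitz}. To first order in $G_F$ and to all orders in $Z\alpha$, the asymmetry $A^{\rm PV}$ is therefore linear in $Q_W\rho_{\rm wk}$. Let $\hat A_\theta$ be the distorted-wave asymmetry for $Q_W=Q_W^{\rm SM}$ and $\rho_{\rm wk}=\rho_{\rm ch}$. Then Eq.~\eqref{eq:diff} implies
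\begin{equation}
a_\theta\equiv\frac{A^{\rm PV}(\theta)}{\hat A_\theta}
=\frac{Q_W}{Q_W^{\rm SM}}\,\bigl[1+(u,K_\theta)\bigr].
\label{eq:a}
\end{equation}
Both $\hat A_\theta$ and the kernel $K_\theta$ are fixed by the charge density and the nucleon form factors. For plane waves,
\begin{equation}
K_\theta(r)=\xi\,\frac{G_V(Q^2)}{F_{\rm ch}(Q^2)}\,j_0(Qr).
\label{eq:K}
\end{equation}

The slope of Eq.~\eqref{eq:diff} at $Q^2=0$ gives $R_{\rm wk}^2-R_{\rm ch}^2=\xi(u,r^2)$. Let $e$ be the unit vector along $\langle r^2\rangle-r^2$, and split any function as $f=f_\parallel e+f_\perp$. With the density of Appendix~\ref{app:kernels}, the weak skin $R_{\rm wskin}=R_{\rm wk}-R_{\rm ch}$ is, to first order,
\begin{equation}
R_{\rm wskin}/R_{\rm ch}=-0.341\,u_\parallel .
\label{eq:skin}
\end{equation}
The infinitely many components of $u_\perp$ describe the shape of the skin.

\section{Theoretical Framework}

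We now bound $\|u\|$. Let $\Psi$ be a normalized state of $A$ nucleons with $T_3\Psi=0$. Write $\Psi=\sum_T\Psi_T$ for its components of total isospin $T$, with probabilities $P_T$. For a bounded real function $f$ define the isovector operator $\mathbf O=\sum_if(r_i)\boldsymbol\tau_i$, with $\tau_3=+1$ for protons. Then
\begin{equation}
\langle O_3\rangle=-\frac A2\,(u,f),\qquad
\Bigl\langle\sum_if(r_i)^2\Bigr\rangle=A\|f\|^2 .
\label{eq:O}
\end{equation}

\subsection{Arbitrary Wave Functions}

Every such state satisfies
\begin{equation}
\|u\|^2\le\frac{16}{A}\,\frac{A+4}{3}\,P,\qquad
P=\sum_{T\ge1}\frac{3T}{2T+1}\,P_T .
\label{eq:general}
\end{equation}
No assumption is made about the Hamiltonian, about correlations or clustering, or about the origin of isospin breaking. When only $T=1$ is admixed, $P$ is the usual impurity $P_1$.

To prove Eq.~\eqref{eq:general}, set $f_i=f(r_i)$, $\bar f=\sum_if_i/A$ and $\mathbf V=\sum_i(f_i-\bar f)\boldsymbol\tau_i$. Since $T_3\Psi=0$, we have $\langle O_3\rangle=\langle V_3\rangle$. Appendix~\ref{app:lemma} establishes the operator inequality
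\begin{equation}
\mathbf V^2\le(A+4)\,S,\qquad S=\sum_if_i^2 .
\label{eq:lemma}
\end{equation}
Between states with $T_3=0$ an isovector operator has no matrix elements diagonal in $T$, so
\begin{equation}
\langle V_3\rangle=2\,{\rm Re}\sum_{T\ge0}\langle\Psi_{T+1}|V_3|\Psi_T\rangle .
\end{equation}

Let $\Pi_T$ project on isospin $T$. By the Wigner--Eckart theorem, the squared norms of $\Pi_{T+1}V_\mu\Psi_T$ are proportional to $\langle T0,1\mu|T{+}1\,\mu\rangle^2$. This coefficient equals $(T+1)/(2T+1)$ for $\mu=0$ and $(T+2)/(4T+2)$ for $\mu=\pm1$. The three squared norms add up to at most $\langle\Psi_T|\mathbf V^2|\Psi_T\rangle$. Hence
\begin{equation}
|\Pi_{T+1}V_3\Psi_T|^2\le\frac{T+1}{2T+3}\,(A+4)\langle\Psi_T|S|\Psi_T\rangle .
\end{equation}
We apply the Cauchy--Schwarz inequality to each matrix element and then to the sum over $T$. As $S$ is an isoscalar, $\sum_T\langle\Psi_T|S|\Psi_T\rangle=A\|f\|^2$, and
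\begin{equation}
\langle V_3\rangle^2\le4\,\frac P3\,(A+4)\,A\|f\|^2 .
\end{equation}
The choice $f=u$ is allowed because $|u|\le2$. Together with Eq.~\eqref{eq:O} it gives Eq.~\eqref{eq:general}.

The constant is optimal. For $A=12$, place six nucleons inside a fixed sphere and six outside, each group with isospin 3, and couple them to a state $\Psi_0$ with $T=0$. Take $f=1$ inside and $f=-1$ outside. Then $\mathbf O=2(\mathbf T_{\rm in}-\mathbf T_{\rm out})$ and $|O_3\Psi_0|^2=64$. The state $\sqrt{1-P}\,\Psi_0+\sqrt P\,O_3\Psi_0/8$ has $(u,f)^2=64P(1-P)/9$, which saturates Eq.~\eqref{eq:general} as $P\to0$.

\subsection{Mean-Field States}

For Slater determinants the factor $(A+4)/3$ can be removed. Here we use the argument of Ref.~\cite{Stringari}, with a general function in place of $r^2$. The commutator $[T_1,O_2]=iO_3$ gives
\begin{equation}
\langle O_3\rangle^2\le4\,\widetilde P\,\langle O_2^2\rangle,\qquad
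\widetilde P=\langle T_1^2\rangle=\tfrac12\langle\mathbf T^2\rangle .
\end{equation}
Note that $\widetilde P\ge P$, and that both equal $P_1$ up to admixtures with $T\ge2$.

Consider a determinant with density matrix $\varrho$, and put $o=f\tau_2$. We have $\langle O_2\rangle=0$, and Wick's theorem gives
\begin{equation}
\langle O_2^2\rangle={\rm Tr}\,\varrho o^2-{\rm Tr}\,\varrho o\varrho o\le A\|f\|^2 .
\label{eq:poisson}
\end{equation}
With $f=u$ it follows that
\begin{equation}
\|u\|^2\le\frac{16}{A}\,\widetilde P .
\label{eq:mf}
\end{equation}
We call any state that obeys the inequality in Eq.~\eqref{eq:poisson} a mean-field state. This includes every determinant, spherical or deformed, from any functional.

For $A=12$, Eq.~\eqref{eq:mf} is saturated for every shape of $u$. Put the protons in the six orbitals $\sqrt{4\pi\rho_p}\,Y_{1m}\chi_s$ and the neutrons in the six orbitals $\sqrt{4\pi\rho_n}\,Y_{1m}\chi_s$. This $0^+$ determinant has the prescribed densities. Its impurity is $\widetilde P=3(1-s^2)$ with $s=\int\rho\sqrt{1-u^2/4}\,d^3r$, so that $\widetilde P=\frac34\|u\|^2+O(u^4)$. To leading order, Eq.~\eqref{eq:mf} thus describes exactly which density differences determinants can have.

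\subsection{Size of the Impurity}

Both results have the form $\|u\|\le\eta$, where $\eta^2=16\kappa P/A$. For arbitrary states $\kappa=16/3$. For mean-field states $\kappa=1$ and $P$ stands for $\widetilde P$.

Reference~\cite{Suzuki} quotes a $^{12}$C impurity of 0.051\% from isospin-projected density functional theory and estimates 0.016\% in an $\alpha$-cluster model. We adopt $P\le0.1\%$, so that
\begin{equation}
\eta=0.0365\ \ (\text{mean field}),\qquad \eta=0.0843\ \ (\text{arbitrary}).
\label{eq:eta}
\end{equation}
These values allow weak skins of either sign up to $0.031$~fm and $0.071$~fm, respectively. The reference value of Ref.~\cite{Cadeddu} is $-0.0143$~fm.

The impurity can also be eliminated by a double-commutator sum rule of the kind familiar from isospin mixing~\cite{Auerbach,SGS}. Let $\Psi$ be the ground state of $H$ with energy $E$. The states $T_\pm\Psi$ belong to $^{12}$N and $^{12}$B, and both have squared norm $\langle\mathbf T^2\rangle$. Let $\Delta$ be the average mass of these two nuclei minus that of $^{12}$C, which is $15.35$~MeV~\cite{AME}. Then
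\begin{align}
\Delta\langle\mathbf T^2\rangle&\le\sum_a\langle T_a(H-E)T_a\rangle
=-\tfrac12\sum_a\langle[T_a,[T_a,H]]\rangle\nonumber\\
&=-\langle H^{(1)}\rangle-3\langle H^{(2)}\rangle ,
\end{align}
where $H^{(k)}$ is the part of $H$ with isospin rank $k$.

We now make the common approximation that isospin is broken only by the one-body Coulomb field, $H^{(1)}=\frac12\sum_i\Phi(r_i)\tau_{3i}$ and $H^{(2)}=0$. The isoscalar Hamiltonian remains arbitrary. Then $2\Delta\widetilde P\le\frac A4(u,\Phi)$, and Eqs.~\eqref{eq:general} and~\eqref{eq:mf} become
\begin{equation}
\|u\|^2\le\frac{2\kappa}{\Delta}\,(u,\Phi).
\label{eq:ball}
\end{equation}
Both $\Delta$ and $\Phi$ are known from experiment. We use Eq.~\eqref{eq:ball} only in Sec.~\ref{sec:noP}.

\section{Analysis}

Consider the ratio of the asymmetries at two angles. By Eq.~\eqref{eq:a},
\begin{equation}
Y\equiv\frac{a_{\theta_2}}{a_{\theta_1}}-1=(u,h),\qquad h=K_{\theta_2}-K_{\theta_1}.
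\end{equation}
We have dropped a factor $1/[1+(u,K_{\theta_1})]$, which differs from one by less than 1\%. The weak charge cancels in $Y$. So does the beam polarization, if both angles are recorded together.

Suppose that $Y$ is measured with standard deviation $\sigma$ and that we want a quantity $(u,L)$. The correction to the forward asymmetry corresponds to $L=K_{29^\circ}$, and the weak skin to $L=-0.341\,e$. The estimate $wY$ has mean square error $(u,L-wh)^2+w^2\sigma^2$. Its maximum over $\|u\|\le\eta$ is
\begin{equation}
\mathcal E^2(w)=\eta^2\|L-wh\|^2+w^2\sigma^2 .
\label{eq:Ew}
\end{equation}
This is smallest for $w=(L,h)/(\|h\|^2+\sigma^2/\eta^2)$, where it equals
\begin{equation}
\mathcal E^2=\eta^2\left[\|L\|^2-\frac{(L,h)^2}{\|h\|^2+\sigma^2/\eta^2}\right].
\label{eq:E}
\end{equation}
Equations~\eqref{eq:Ew} and~\eqref{eq:E} hold equally for distorted-wave kernels and for kernels averaged over an acceptance. The plane-wave values are derived in Appendix~\ref{app:kernels} and listed in Table~\ref{tab:K}.

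\begin{table}[t]
\caption{Kernels at 155~MeV. The last column is the statistical error at the exposure that gives 3\% at $145^\circ$.}
\label{tab:K}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\theta$&$Q^2$ [fm$^{-2}$]&$F_{\rm ch}$&$K_\parallel$&$\|K_\perp\|$&$\epsilon$ [\%]\\ \hline
$20^\circ$&0.0744&0.927&0.05187&0.001256&0.088\\
$29^\circ$&0.1545&0.853&0.10842&0.005478&0.081\\
$50^\circ$&0.4386&0.633&0.31604&0.046234&0.094\\
$145^\circ$&2.190&0.0709&2.4070&2.3092&3
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the setting of Refs.~\cite{Koshchii,Cadeddu}, $(\theta_1,\theta_2)=(29^\circ,145^\circ)$. Here $h_\parallel=2.299$ and $\|h_\perp\|=2.304$, so the measurement is as sensitive to the shape of the skin as to its size. Even for $\sigma=0$, Eq.~\eqref{eq:E} gives errors of 0.27\% on $Q_W$ and 0.88\% on $R_{\rm wskin}/R_{\rm ch}$ for mean-field states.

No other analysis of these two asymmetries can do better on this set of states. Take $u$ of norm $\eta$ along the part of $L$ orthogonal to $h$. Both $u$ and $-u$ are realized by determinants. Each rescales the two asymmetries by a common factor, which can be absorbed in $Q_W$. The two cases then give identical data, while their values of $(u,L)$ differ by $2\mathcal E$.

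This shape dependence is consistent with the published slopes. The logarithmic derivative of the backward asymmetry with respect to $R_{\rm wk}$, at the reference skin, has magnitude 12 in the fit of Ref.~\cite{Cadeddu} and 23 in that of Ref.~\cite{Koshchii}. A uniform dilation of the neutron density gives 6.6.

Smaller angles are much less sensitive to the shape. For $(\theta_1,\theta_2)=(20^\circ,50^\circ)$,
\begin{equation}
h_\parallel=0.26417,\qquad \|h_\perp\|=0.04498,
\end{equation}
so the ratio of the two sensitivities falls from 1.00 to 0.17.

The smaller signal is compensated by the counting rate. For an azimuthally complete ring of fixed polar width, the statistical error $\epsilon$ obeys $\epsilon^{-2}\propto(A^{\rm PV})^2\sin\theta\,d\sigma/d\Omega$. With the Mott cross section and $A^{\rm PV}\propto Q^2$ this gives
\begin{equation}
\epsilon^{-1}\propto\sqrt{\sin\theta}\,\cos\frac\theta2\;F_{\rm ch}\,(E_e'/E_e)^{3/2},
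\end{equation}
where $E_e$ and $E_e'$ are the initial and final electron energies. We take the 3\% of the backward proposal to be statistical. Two rings at $20^\circ$ and $50^\circ$, each as wide as the backward one, then reach $\sigma=0.13\%$ with the same integrated luminosity. If the two angles must share the beam time, $\sigma=0.18\%$.

\section{Combined sensitivity analysis for the weak mixing angle and the weak skin}

We keep the absolute 0.3\% measurement at $29^\circ$ and replace the backward run by the ratio measurement. Table~\ref{tab:res} compares the two programs over the same sets of states.

\begin{table}[t]
\caption{Projected errors in percent. The columns MF (mean-field states) and ``any'' (arbitrary states) are the worst-case rms errors of Eq.~\eqref{eq:E} for $P\le0.1\%$. They include the error $\sigma$ of the ratio, but not the 0.3\% error of the absolute measurement. The column ``dil.'' assumes that the skin is a uniform dilation.}
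\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&&\multicolumn{2}{c}{$\delta Q_W/Q_W$}&\multicolumn{3}{c}{$\delta R_{\rm wskin}/R_{\rm ch}$}\\
$(\theta_1,\theta_2)$&$\sigma$&MF&any&dil.&MF&any\\ \hline
$(29^\circ,145^\circ)$&3&0.28&0.62&0.48&0.91&2.05\\
$(29^\circ,145^\circ)$&0&0.27&0.62&0&0.88&2.04\\
$(20^\circ,50^\circ)$&0.30&0.12&0.16&0.39&0.42&0.61\\
$(20^\circ,50^\circ)$&0.18&0.09&0.13&0.23&0.30&0.53\\
$(20^\circ,50^\circ)$&0.13&0.07&0.12&0.17&0.26&0.51
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Weak Charge}

For $L=K_{29^\circ}$ we find $\|L\|^2=0.0117853$, $(L,h)=0.0288875$ and $\|h\|^2=0.0718081$. The weight $w=0.40$ is close to optimal for both sets of states. The resulting prescription and its nuclear structure error are
\begin{align}
\frac{Q_W}{Q_W^{\rm SM}}&=\frac{a_{29^\circ}}{1+0.40\,Y},\nonumber\\
\mathcal E^2&=(0.40\,\sigma)^2+(0.0128\,\eta)^2 .
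\label{eq:main}
\end{align}
For $\sigma=0.13\%$ this gives $\mathcal E=0.12\%$ for arbitrary states and $0.07\%$ for mean-field states. The total errors on $Q_W$ are 0.32\% and 0.31\%, compared with 0.35\% in Ref.~\cite{Cadeddu}. The 0.32\% that Ref.~\cite{Koshchii} obtained for five models is thus reached for all wave functions with $P\le0.1\%$.

The result tolerates weaker inputs. The error stays below 0.18\% up to $P=0.25\%$ for arbitrary states, and up to $1.3\%$ for mean-field states. At $P=0.1\%$ it also stays below 0.18\% if the ratio is measured only to 0.3\%, no better than the absolute asymmetry.

Equation~\eqref{eq:main} also suppresses any additional term in $a_\theta$ that is proportional to $Q^2$. Such a term is reduced by the factor $1-0.40\,(0.4386-0.0744)/0.1545=0.06$. This applies to the strange electric radius of the nucleon, which was neglected in Ref.~\cite{Cadeddu}, and to the leading effect of two-body currents.

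\subsection{Weak Radius}

For $\sigma=0.13\%$ the skin is determined to 0.26\% of $R_{\rm ch}$, or $0.0065$~fm, for all mean-field states. The linear fit of Ref.~\cite{Cadeddu} implies the same 0.26\%, but only along the trend of the functionals used there. For a uniform dilation our error is 0.17\%, compared with 0.48\% for the backward setting under the same assumption.

Adding the 0.09\% error of the charge radius $R_{\rm ch}=2.4702(22)$~fm~\cite{Angeli}, we obtain
\begin{equation}
\frac{\delta R_{\rm wk}}{R_{\rm wk}}=
\begin{cases}
0.19\%&\text{(dilation)},\\
0.28\%&\text{(mean-field states)},\\
0.52\%&\text{(arbitrary states)}.
\end{cases}
\end{equation}
With the 0.2\% charge radius error adopted in Ref.~\cite{Cadeddu}, the first two entries become 0.26\% and 0.33\%. The gain for mean-field states therefore lies mainly in the range of validity. For arbitrary states we do not reach the model-based 0.34\%, although we improve on the backward setting by a factor of four.

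\subsection{Removing the Impurity Input}
\label{sec:noP}

Completing the square in Eq.~\eqref{eq:ball} gives
\begin{equation}
\Bigl\|u_\perp-\frac{\kappa\Phi_\perp}{\Delta}\Bigr\|^2\le
\frac{\kappa^2\|\Phi_\perp\|^2}{\Delta^2}
+u_\parallel\Bigl(\frac{2\kappa\Phi_\parallel}{\Delta}-u_\parallel\Bigr).
\label{eq:slice}
\end{equation}
The size of the skin therefore limits its shape. Appendix~\ref{app:kernels} gives $\Phi_\parallel=0.526$~MeV and $\|\Phi_\perp\|=0.125$~MeV. At the reference skin of $-0.0143$~fm we have $u_\parallel=0.0170$. The radius of the ball in Eq.~\eqref{eq:slice} is then 0.031 for $\kappa=1$ and 0.088 for $\kappa=16/3$, close to the values in Eq.~\eqref{eq:eta}.

For $w=0.410$ the function $K_{29^\circ}-wh$ has no parallel component, and its norm is 0.0130. After the known contribution of $\kappa\Phi_\perp/\Delta$ is subtracted, the error on $Q_W$ for $\sigma=0.13\%$ is 0.07\% for $\kappa=1$ and 0.13\% for $\kappa=16/3$. The latter rises to 0.16\% if the true skin is twice as large. Within the one-body treatment of the Coulomb force, the values for $\kappa=16/3$ hold for any isospin-symmetric strong interaction and need no calculated impurity.

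\subsection{Limitations}
\label{sec:limits}

The tables use plane-wave kernels at fixed angles, and we have not performed a distorted-wave calculation. Coulomb distortion of the central values is contained in $\hat A_\theta$, so this approximation affects only the weights and the projected errors. Distortion shifts the momenta by about 2\%. It also adds to the kernels a focusing term of order $2\Phi/E_e$, whose parallel and perpendicular components are 0.007 and 0.002. These should be compared with 0.108 and 0.013 above. We therefore expect the errors for the new setting to change by roughly a tenth of their values. This is an estimate, not a bound. An analysis of data should insert the distorted kernels into Eq.~\eqref{eq:E}.

The uncertainty of $\hat A_\theta$ due to the measured charge density is not included. At forward angles it was found to be 0.01\% in Ref.~\cite{MD}. The 0.18\% of Ref.~\cite{Cadeddu} was obtained by varying $R_{\rm ch}$ by $\pm2\%$ across models, and it scales to 0.02\% for the actual error on $R_{\rm ch}$.

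As in Refs.~\cite{Koshchii,Cadeddu}, our errors concern the ground-state densities. QED and dispersive corrections must be applied separately~\cite{Reed,RMJA}, and Ref.~\cite{RMJA} finds each of them to exceed 0.3\%. Uncertainties in their angular dependence, in the ratio of the two $Q^2$ values and in inelastic backgrounds all count toward $\sigma$. Finally, the two angles lie just outside the $25^\circ$--$45^\circ$ acceptance considered for MESA~\cite{MD}.

\section{Conclusions}

We have shown that the isospin impurity of an $N=Z$ nucleus bounds the whole difference between its neutron and proton densities, with optimal constants for arbitrary states and for determinants. For $^{12}$C this replaces a survey of nuclear models by a worst-case error that depends on one number.

A measurement at $145^\circ$ cannot separate the size of the weak skin from its shape, whatever its precision. The ratio of the asymmetries at $50^\circ$ and $20^\circ$ largely does, at the same integrated luminosity. For an impurity of at most 0.1\%, it limits the projected nuclear structure error on the weak charge to 0.12\% for every wave function and to 0.07\% for mean-field states. The same data give the weak radius to 0.28\% for all mean-field states.

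\appendix

\section{An inequality for isovector operators}
\label{app:lemma}

At fixed nucleon positions the numbers $c_i=f_i-\bar f$ are real and sum to zero. Write $\mathbf V=\mathbf V_+-\mathbf V_-$, where $\mathbf V_\pm=\sum_\pm|c_i|\boldsymbol\tau_i$ runs over the positive or the negative $c_i$. Then
\begin{equation}
\mathbf V^2=2\mathbf V_+^2+2\mathbf V_-^2-(\mathbf V_++\mathbf V_-)^2
\le2\mathbf V_+^2+2\mathbf V_-^2 .
\end{equation}
Since $\boldsymbol\tau_i^2=3$ and $\boldsymbol\tau_i\cdot\boldsymbol\tau_j\le1$ for $i\ne j$,
\begin{equation}
\mathbf V_\pm^2\le2\sum\nolimits_\pm c_i^2+\Bigl(\sum\nolimits_\pm|c_i|\Bigr)^2 .
\end{equation}
Each of the sums $\sum_\pm|c_i|$ equals $\frac12\sum_i|c_i|$. Therefore
\begin{equation}
\mathbf V^2\le4\sum_ic_i^2+\Bigl(\sum_i|c_i|\Bigr)^2\le(A+4)\sum_ic_i^2 .
\end{equation}
Equation~\eqref{eq:lemma} follows from $\sum_ic_i^2\le\sum_if_i^2$. The argument holds whether positions are measured from a fixed origin or from the center of mass.

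\section{Evaluation of the kernels}
\label{app:kernels}

To leading order in $u$, the weight $\rho$ is fixed by the charge density. With $x=Q^2$ in fm$^{-2}$, we write its form factor as
\begin{equation}
F(x)=(1-\beta x)e^{-\gamma x},\qquad\beta=0.30,\quad\gamma=0.62 .
\end{equation}
The nucleon radii give $F_{\rm ch}=Fe^{-0.10x}$ and $G_V=e^{-0.14x}$. This reproduces the charge radius to 0.2\% and places the first diffraction zero at 1.83~fm$^{-1}$. The kinematics is $Q^2=4E_eE_e'\sin^2(\theta/2)$, including recoil.

Define $k_x(r)=e^{\gamma x}[j_0(\sqrt x\,r)-F(x)]/(\gamma x)$. Then Eq.~\eqref{eq:K} reads
\begin{equation}
K_\theta=\frac{\xi\gamma x\,e^{-0.04x}}{1-\beta x}\,k_x ,
\end{equation}
and $k_0=(\langle r^2\rangle-r^2)/(6\gamma)$ is parallel to $e$.

The average of $j_0(qr)j_0(pr)$ over $\rho$ equals the angular average of $F(|\mathbf q+\mathbf p|^2)$. For $\beta=0$ this is $e^{-\gamma(x+y)}\sinh(2\gamma qp)/(2\gamma qp)$, with $x=q^2$ and $y=p^2$. The general case follows by applying $1+\beta\partial_\gamma$. Subtracting $F(x)F(y)$ and setting $t=\beta/\gamma$, we obtain
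\begin{align}
(k_x,k_y)={}&-t^2+\sum_{n\ge0}\frac{4^{n+1}(\gamma^2xy)^n}{(2n+3)!}\nonumber\\
&\times\bigl[1+2t(n+1)-\beta(x+y)\bigr].
\label{eq:gram}
\end{align}
In particular, $(k_0,k_x)=1.077697-0.2\,x$. It follows that $\|r^2-\langle r^2\rangle\|=3.862$~fm$^2$, which gives Eq.~\eqref{eq:skin}.

The products of the perpendicular parts are the terms with $n\ge1$ in Eq.~\eqref{eq:gram}, minus $0.04\,xy/1.077697$. This yields Table~\ref{tab:K} and the cross terms
\begin{align}
(K_{20^\circ\perp},K_{29^\circ\perp})&=6.88\times10^{-6},\nonumber\\
(K_{20^\circ\perp},K_{50^\circ\perp})&=5.791\times10^{-5},\nonumber\\
(K_{29^\circ\perp},K_{50^\circ\perp})&=2.5280\times10^{-4},\nonumber\\
(K_{29^\circ\perp},K_{145^\circ\perp})&=1.1275\times10^{-2}.
\end{align}

For a uniform dilation of $\rho_n$, Eq.~\eqref{eq:diff} gives
\begin{equation}
-\frac{\partial\ln a_\theta}{\partial\ln R_{\rm wk}}
=2x\Bigl(\gamma+\frac{\beta}{1-\beta x}\Bigr)e^{-0.04x}\,\frac{R_{\rm ch}^2}{\langle r^2\rangle},
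\end{equation}
with $\langle r^2\rangle=5.52$~fm$^2$. The values at the four angles are 0.152, 0.317, 0.920 and 6.63. The column ``dil.'' of Table~\ref{tab:res} is $\sigma$ divided by the difference of two such slopes.

Finally, the Coulomb field is $(2Z\alpha/\pi)\int_0^\infty dq\,F_{\rm ch}G_Vj_0(qr)$. With its mean subtracted,
\begin{equation}
\Phi=\frac{2Z\alpha\gamma}{\pi}\int_0^\infty dq\;x(1-\beta x)e^{-\Lambda x}\,k_x ,
\end{equation}
where $\Lambda=1.48$. We integrate Eq.~\eqref{eq:gram} term by term. Each power $x^n$ is replaced by $C\mu_{n+1}$, where $C=Z\alpha\gamma/\sqrt{\pi\Lambda}=2.484$~MeV and
\begin{equation}
\mu_n=\frac{\Gamma(n+\frac12)}{\sqrt\pi\,\Lambda^n}\Bigl[1-\frac{\beta(n+\frac12)}{\Lambda}\Bigr].
\end{equation}
The first moments are $\mu_{1,\dots,4}=0.2351$, $0.1689$, $0.1680$ and $0.1201$. They give
\begin{align}
\Phi_\parallel&=C\,\frac{1.0777\mu_1-0.2\mu_2}{1.0381}=0.526~{\rm MeV},\nonumber\\
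\|\Phi_\perp\|^2&=C^2\,(2.360+0.184+0.004+\dots)\times10^{-3},
\end{align}
so that $\|\Phi_\perp\|=0.125$~MeV.

\end{document}
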